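\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rz}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sD}{\mathsf D}
\newcommand{\sC}{\mathsf C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\scp}[2]{\langle#1,#2\rangle}

\title[The Maxwell Compactness Property: Sharp Exponents]
{The Maxwell Compactness Property\\ for Rough Walls and Rough Interfaces:\\ Sharp Exponents}
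\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\om\subset\rz^3$ be bounded by two bodies, one carrying the tangential and the other the normal boundary condition. We measure the roughness of a body by an exponent $s\ge1$: nearby points are joined inside it by a corridor whose width is at least the $s$-th power of its extent. Fractal walls, cusps and spirals are allowed, and no charts are assumed. Given Rellich's theorem and a finite first Betti number, we prove the Maxwell compactness property for $s_\tau+s_\nu<7/3$. For a perfect conductor, $s<4/3$ suffices by itself. For weak Lipschitz walls we give a scalar condition that is necessary and sufficient for arbitrary partitions of the boundary, and we verify it whenever the tangential part has exponent $s<2$. The numbers $7/3$, $4/3$ and $2$ are optimal, and compactness can fail at each endpoint. Maxwell estimates and Helmholtz decompositions follow.
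\end{abstract}

\maketitle
\table​ofcontents

\section{Introduction}

Let $\om\subset\rz^3$ be a bounded open set whose boundary $\Gamma$ is covered by two parts $\Gamma_\tau$ and $\Gamma_\nu$. Let $\eps$ be admissible, that is, a bounded, symmetric, uniformly positive definite matrix field. The Maxwell compactness property says that the fields with
\[
E,\ \rot E,\ \dv\eps E\in\sL^2(\om),\qquad
\nu\times E=0\text{ on }\Gamma_\tau,\qquad
\nu\cdot\eps E=0\text{ on }\Gamma_\nu
\]
form a compactly embedded subspace of $\sL^2(\om)$. It does for Maxwell's equations what Rellich's theorem does for the Laplacian, and the basic question is which geometries have it.

For a single boundary condition, the first non-smooth results are due to Weck \cite{Weck} and Weber \cite{Weber}. Picard \cite{Picard} treated weak Lipschitz domains; see also \cite{Costabel} and the recent account \cite{LSW}. Witsch \cite{Witsch} admitted cusps of order less than two, and further irregular obstacles were treated in \cite{PWW}. Traces of fields on non-Lipschitz extension domains are studied in \cite{CCRT}.

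Mixed conditions were considered in \cite{FG,Jochmann,Kuhn,GMM}. Bauer, Pauly and Schomburg \cite{BPS,BPS2} proved compactness whenever bi-Lipschitz charts straighten both the wall $\Gamma$ and the interface between its two parts. Their theorem is our starting point.

For Rellich's theorem, charts are known to be unnecessary. It holds in domains whose points can be reached through corridors that narrow at a power rate, and the critical rate is known \cite{SS,HK}. We find the corresponding rates for Maxwell's equations. They are expressed through the $s$-uniform sets of Definition \ref{def:uniform}. The case $s=1$ includes Lipschitz domains and the von Koch snowflake, and the class grows with $s$.

\begin{itemize}
\item \emph{Rough walls.} Suppose the two boundary conditions are carried by an $s_\tau$-uniform and an $s_\nu$-uniform body. Compactness holds if $s_\tau+s_\nu<7/3$, provided the complement of the second body satisfies Rellich's theorem and has finite first Betti number (Theorem \ref{thm:walls}). For a perfect conductor the only hypothesis is $s<4/3$ (Corollary \ref{cor:pec}). In particular, the Lipschitz charts of \cite{BPS} can be replaced by H\"older charts (Corollary \ref{cor:holder}).
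\item \emph{Rough interfaces.} For a weak Lipschitz wall and an arbitrary partition, compactness is equivalent to a scalar compactness statement on the surface (Theorem \ref{thm:criterion}). This statement holds if the tangential part is $s$-uniform with $s<2$ (Theorem \ref{thm:interface}).
\item \emph{Optimality.} Compactness can fail for every pair with $s_\tau+s_\nu\ge7/3$, for a single body with $s=4/3$, and for a $2$-uniform Jordan domain on a face of a cube (Theorem \ref{thm:sharp}).
\end{itemize}

The exponents have a physical explanation. A region of size $h$ filled with wire of thickness $h/n$ can hold a capacitor of capacity $n^2h$ and a coil with $n^2$ turns. Two such circuits, one of each boundary type, resonate with period $hn_\tau^3n_\nu^3$ when their coils are linked. For $n=h^{1-s}$ this tends to zero with $h$ exactly when $s_\tau+s_\nu<7/3$. On a flat wall the wires cannot cross, and the period is only $hn=h^{2-s}$. Our positive results show that no geometry in these classes does worse.

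Deriving compactness from an extension theorem for scalar potentials is an idea from \cite{Weber,BS,Witsch}. For a perfect conductor with $s=1$, it can be combined directly with Jones' extension theorem \cite{Jones}. Our chain estimate follows the method of \cite{SS,HK}, and our extension is of Whitney type. What is new is the sharp loss of smoothness in this extension, its dual use on the second body, and a winding number estimate in the plane. Small resonators are familiar from split ring media \cite{BoS}, and linked bundles of strands from ropelength problems \cite{CKS}.

Optimality is meant within the stated classes. Straight cusps are more favourable than winding corridors, so Theorem \ref{thm:walls} does not contain all of Witsch's theorem. We do not claim that the H\"older exponents in Corollary \ref{cor:holder} are optimal. We also neither use nor claim that weak and strong boundary conditions agree in our generality.

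\section{Notation, preliminaries and outline of the proof}

Let $\om\subset\rz^3$ be open and let $\Gamma=\partial\om=\Gamma_\tau\cup\Gamma_\nu$ with \emph{closed} sets $\Gamma_\tau,\Gamma_\nu$. If the parts are given as relatively open sets, we take their closures. We write $\sR(\om)$ and $\sD(\om)$ for the $\sL^2$-fields with rotation, respectively divergence, in $\sL^2$.

Let $\sC^\infty_\tau$ consist of the restrictions to $\om$ of elements of $\sC^\infty_c(\rz^3\setminus\Gamma_\tau)$. Its closures in $\sH^1$, $\sR$, $\sD$ are the \emph{strong} spaces $\sH^1_\tau$, $\sR_\tau$, $\sD_\tau$. The \emph{weak} spaces $\cH^1_\tau$, $\cR_\tau$, $\cD_\tau$ consist of the elements of $\sH^1$, $\sR$, $\sD$ that can be integrated by parts against $\sC^\infty_\nu$ without boundary terms. In other words, extension by zero commutes with the respective derivative in $\rz^3\setminus\Gamma_\nu$. The same notation is used with $\tau$ and $\nu$ interchanged.

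Each strong space lies in the corresponding weak one. The weak operators with index $\tau$ are, up to sign, the adjoints of the strong operators with index $\nu$. In particular,
\begin{equation}\label{eq:ibp}
\scp{\na u}{H}=-\scp{u}{\dv H}\qquad(u\in\cH^1_\tau,\ H\in\sD_\nu).
\end{equation}

We say that the \emph{Maxwell compactness property} holds if
\[
\cR_\tau\cap\eps^{-1}\sD_\nu\hookrightarrow\sL^2(\om\cap B)
\]
is compact for every ball $B$ and every admissible $\eps$. The space on the left contains the space $\sR_\tau\cap\eps^{-1}\sD_\nu$ of \cite{BPS}. Our counterexamples will concern this smaller space.

\begin{lem}\label{lem:reduction}
Suppose each point of $\Gamma$ has a neighbourhood $U$ with the following property. Every weakly null sequence $(E_n)$ in $\cR_\tau$ with supports in $U$ has a subsequence of the form
\[
E_n=\na u_n+G_n,\qquad u_n\in\cH^1_\tau,
\]
where $(u_n)$ and $(G_n)$ converge in $\sL^2(\om)$. Then the Maxwell compactness property holds.
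\end{lem}

\begin{proof}
Interior points have the same property, by the Helmholtz decomposition in $\rz^3$, a cut-off and Rellich's theorem. Let $(E_n)$ be weakly null in $\cR_\tau\cap\eps^{-1}\sD_\nu$ and let $0\le\chi\in\sC^\infty_c(U)$. Along a subsequence write $\chi E_n=\na u_n+G_n$. By \eqref{eq:ibp},
\[
\scp{\eps E_n}{\chi E_n}=-\scp{\dv\eps E_n}{u_n}+\scp{\eps E_n}{G_n}\to0 .
\]
A partition of unity completes the proof.
\end{proof}

\subsection{Uniform sets}

For a path $\gamma$ we denote by $\gamma[x,z]$ its part between $x$ and $z$.

\begin{defi}\label{def:uniform}
Let $s\ge1$. An open set $O\subset\rz^d$ is \emph{$s$-uniform} if there are $c,\delta>0$ such that any $x,x'\in O$ with $|x-x'|\le\delta$ are joined by a path $\gamma$ in $O$ with
\begin{align}
c\,(\diam\gamma)^s&\le|x-x'|,\label{eq:U1}\\
c\,\min\{\diam\gamma[x,z],\diam\gamma[z,x']\}^s&\le\dist(z,\partial O)\qquad(z\in\gamma).\label{eq:U2}
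\end{align}
It is \emph{$s$-uniform near} a compact set $S$ if this holds for $x,x'$ in a neighbourhood of $S$. For a relatively open set $\Sigma\subset\Gamma$ we use the same definition with $\dist(z,\Gamma\setminus\Sigma)$ on the right.
\end{defi}

The uniform domains of \cite{MS} are $1$-uniform, and so is the empty set. A bounded $s$-uniform set is $s'$-uniform for all $s'>s$. It has finitely many components, and their closures are disjoint.

Let $\phi$ be a homeomorphism with $\phi\in\sC^{0,\alpha}$ and $\phi^{-1}\in\sC^{0,\beta}$. Transporting paths shows that preimages of $1$-uniform sets under $\phi$ are $s$-uniform with $s=1/(\alpha\beta)$.

\subsection{Outline of the proof}

\begin{itemize}
\item First we extend a scalar function from an $s$-uniform set, given that its gradient is the restriction of a field in $\sH^\sigma$. In $\rz^3$ this gives slightly more than $\sH^1$ if $\sigma>3(s-1)$. In the plane it gives slightly more than $\sH^{1/2}$ if $\sigma=1/2$ and $s<2$.
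\item By duality, rotations can be continued into an $s$-uniform body at the cost of slightly more than $3(s-1)$ derivatives.
\item Inverting $\rot$ gains one derivative. If this exceeds the losses on both bodies, we obtain the splitting of Lemma \ref{lem:reduction}. For weak Lipschitz walls only the planar extension is needed.
\item Finally we build resonant circuits at the critical exponents.
\end{itemize}

\section{Potentials}

In this section $d\in\{2,3\}$, the set $O\subset\rz^d$ is $s$-uniform near the compact set $S$, and
\[
\theta:=d-s(d-1)>0 .
\]
Note that $\theta\le1$. The length $t$ is always small, and sums over $\rho$ or $r$ run over powers of two. The constants $c,C$ may change from line to line but do not depend on $t$ or on the functions. We write $G_V$ for the mean of $G$ over $V$ and $\ell(Q)$ for the side of a cube $Q$. When two points $x,x'$ are fixed, we set
\[
M_\rho G:=|G|_{B(x,\rho)}+|G|_{B(x',\rho)} .
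\]

\subsection{Chains of cubes}

\begin{lem}\label{lem:chain}
Let $\varphi\in\sH^1_{\rm loc}(O)$ and let $x,x'\in O$ be Lebesgue points of $\varphi$ near $S$ with $|x-x'|\le t$. Then
\[
|\varphi(x)-\varphi(x')|\le C\sum_{\rho\le Ct^{1/s}}\rho^\theta M_\rho(1_O\na\varphi).
\]
\end{lem}

\begin{proof}
If $B(x,2t)\subset O$, the usual Riesz potential estimate in this ball gives the bound $C\sum_{\rho\le Ct}\rho M_\rho(1_O\na\varphi)$, which suffices.

Otherwise, take the Whitney decomposition of $O$ into the maximal closed dyadic cubes with $100\diam Q\le\dist(Q,\partial O)$. The dilates $Q^*=9Q$ lie in $O$, have bounded overlap, and contain the cubes touching $Q$. Since $\dist(x,\partial O)\le2t$,
\begin{equation}\label{eq:small}
\diam Q\le\tfrac1{100}(|p-x|+2t)\qquad(p\in Q).
\end{equation}

Follow the path $\gamma$ of Definition \ref{def:uniform}, leaving each cube at the last point of $\gamma$ in it. This gives distinct cubes $Q_0\ni x,\dots,Q_N\ni x'$, with consecutive ones touching, and points $p_i\in Q_i\cap\gamma$ in the order of $\gamma$. By \eqref{eq:U1}--\eqref{eq:small}, for each $i$ there is $\rho\le Ct^{1/s}$ such that $\ell(Q_i)\ge c\rho^s$ and $Q_i^*$ lies in $B(x,\rho)$ or $B(x',\rho)$. Hence, for every $G$,
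\begin{equation}\label{eq:chain}
\sum_i\ell(Q_i)^{1-d}\int_{Q_i^*}|G|\le C\sum_{\rho\le Ct^{1/s}}\rho^\theta M_\rho G .
\end{equation}
By Poincar\'e's inequality, $|\varphi_{Q_0}-\varphi_{Q_N}|$ is at most $C$ times the left side with $G=1_O\na\varphi$. The two end terms $|\varphi(x)-\varphi_{Q_0}|$ and $|\varphi(x')-\varphi_{Q_N}|$ are estimated as in the first case.
\end{proof}

\begin{lem}\label{lem:rellich}
If $O\subset\rz^3$ is bounded and $s$-uniform with $s<3/2$, then $\sH^1(O)\hookrightarrow\sL^2(O)$ is compact.
\end{lem}

\begin{proof}
Let $g$ be the maximal function of $1_O|\na\varphi|$. Lemma \ref{lem:chain} gives $|\varphi(x)-\varphi(x')|\le Ct^{\theta/s}(g(x)+g(x'))$. Partition $O$ into finitely many sets of diameter at most $t$ and replace $\varphi$ by its mean on each. This operator has finite rank, and its error is at most $Ct^{\theta/s}\|\na\varphi\|_{\sL^2}$.
\end{proof}

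An $s$-uniform set may occupy a very small fraction of a ball centred on its boundary. We therefore take averages along corridors.

\begin{lem}\label{lem:measure}
For $x_0\in\overline O\cap S$ there is a probability measure $m$ with bounded density, supported in $O\cap B(x_0,2t)$, such that
\begin{equation}\label{eq:frostman}
\dist(\supp m,\partial O)\ge ct^s,\qquad m(B(y,\rho))\le C\rho/t\quad\text{for all }y,\rho .
\end{equation}
If $d=3$, its Newtonian energy is at most $Ct^{-1}|\log t|$.
\end{lem}

\begin{proof}
Moving $x_0$ slightly, we may assume $x_0\in O$. Only finitely many components of $O$ come near $S$, so there is $x_1\in O$ with $|x_1-x_0|=t$. On the path from $x_0$ to $x_1$, let $z(a)$ be the first point at distance $a$ from $x_0$. For $t/3\le a\le2t/3$ we have $\dist(z(a),\partial O)\ge ct^s$ and $|z(a)-z(a')|\ge|a-a'|$.

Push forward normalized Lebesgue measure on $[t/3,2t/3]$ by $z$, and convolve with the normalized indicator of a ball of radius $w=ct^s/2$. This gives \eqref{eq:frostman}. Moreover $m(B(y,\rho))\le C(w/t)(\rho/w)^d$ for $\rho\le w$, and the energy bound follows.
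\end{proof}

\begin{lem}\label{lem:stable}
Let $O\subset\rz^3$ be bounded and $s$-uniform. If $u\in\sH^1(\rz^3)$ vanishes in $O$, then $u\in\sH^1_0(\rz^3\setminus\overline O)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:measure}, the capacity of $O\cap B(x_0,2^{-l})$ is at least $c2^{-l}/l$ for all $x_0\in\overline O$ and large $l$. The Wiener series diverges, so $O$ is not thin at any point of $\overline O$.

We use two classical facts \cite[Chapters 6 and 9]{AH}. The quasi-continuous representative of $u$ is finely continuous quasi-everywhere. It belongs to $\sH^1_0(\rz^3\setminus K)$ if it vanishes quasi-everywhere on the closed set $K$. Here $u$ vanishes quasi-everywhere in $O$, hence by the first fact in $\overline O$, and the second fact applies.
\end{proof}

\subsection{An improvement in the plane}

For $A\in\sH^\sigma(\rz^d)$ with $0<\sigma<1$, let $\mu$ be the measure with density
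\[
x\mapsto\int_{\rz^d}\frac{|A(x)-A(y)|^2}{|x-y|^{d+2\sigma}}\,dy .
\]
Then $\mu(\rz^d)\le C\|A\|_{\sH^\sigma}^2$, and for every ball $B$ of radius $\rho$
\begin{equation}\label{eq:osc}
|A-A_B|_B\le C\rho^{\sigma-d/2}\mu(B)^{1/2}.
\end{equation}

In the plane, Lemma \ref{lem:chain} alone would lead to the condition $s<5/3$. To reach $s<2$ we use that a simple closed curve winds at most once around any point.

\begin{lem}\label{lem:plane}
Let $d=2$, $\sigma=1/2$ and $\na\varphi=A$ in $O$. Let $x,x'$ be as in Lemma \ref{lem:chain} and at distance at least $ct^s$ from $\partial O$. Put $a_\rho=A_{B(x,\rho)}$ and let $r\in[10t,20t)$ be a power of two. Then
\begin{multline*}
|\varphi(x)-\varphi(x')-a_r\cdot(x-x')|
\le C\sum_{\rho\le Ct}\rho^\theta M_\rho(A-a_r)\\
+C|\log t|\sum_{t\le\rho\le Ct^{1/s}}t^{1/2}\rho^{1-s}\mu(B(x,\rho))^{1/2}.
\end{multline*}
\end{lem}

\begin{proof}
If $B(x,2t)\subset O$, the first sum suffices. Otherwise use the chain from Lemma \ref{lem:chain}. Each of its cubes is either within $ct^s/2$ of $x$ or $x'$, or has side at least $ct^{s^2}$ by \eqref{eq:U2}. So we can fix $\lambda=ct^{s^2}$ smaller than all sides. An upper index $\lambda$ denotes radial mollification at this scale. Replacing $\varphi$ by $\varphi^\lambda$ at $x$ and $x'$ causes an error bounded by the first sum.

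Choose $z_i\in Q_i$ independently and uniformly at random. Form the polygon $x,z_0,\dots,z_N,x'$ and erase its loops in order of appearance. The result is a simple arc $\pi$, and
\[
\varphi^\lambda(x')-\varphi^\lambda(x)=\int_\pi A^\lambda .
\]

\emph{Step 1: splitting the field.} Let $\chi_\rho$ be a standard cut-off, equal to $1$ on $B(x,\rho)$ and supported in $B(x,2\rho)$. Put
\[
g_\rho=\chi_\rho(A-a_\rho),\qquad b_\rho=g_\rho-g_{\rho/2}.
\]
Then $b_\rho$ equals the constant $a_{\rho/2}-a_\rho$ on $B(x,\rho/2)$, and $\|b_\rho\|_{\dot\sH^{1/2}}\le C\mu(B(x,4\rho))^{1/2}$. Close $\pi$ by the segment from $x'$ to $x$, and let $W$ be the winding number of the closed curve. Telescoping up to a radius $Ct^{1/s}$ that encloses $\pi$, and using Green's formula, we get
\begin{equation}\label{eq:split}
\int_\pi A^\lambda=a_r\cdot(x'-x)+\int_\pi g_r^\lambda+\sum_{2r\le\rho\le Ct^{1/s}}\int_{\rz^2}W\rot b_\rho^\lambda .
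\end{equation}

The expected integral of $|g_r^\lambda|$ over the side $[z_i,z_{i+1}]$ is at most $C\ell(Q_i)^{-1}\int_{Q_i^*}|g_r|$. The two end sides contribute at most $C\sum_{\rho\le Ct}\rho M_\rho g_r$. Now $|g_r|\le1_{B(x,2r)}|A-a_r|$. So by \eqref{eq:chain}, the expectation of $|\int_\pi g_r^\lambda|$ is bounded by the first sum in the lemma; the terms with $\rho>Ct$ form a geometric series.

\emph{Step 2: the winding number.} Fix $\rho$ in the last sum of \eqref{eq:split}. We claim that, for every choice of the $z_i$,
\begin{equation}\label{eq:wind}
|W|\le Ct\rho^{-s}\qquad\text{in }Z=\{\rho/4\le|y-x|\le4\rho\}.
\end{equation}
Consider the excursions of $\pi$ outside the closed disc of radius $2t$ about $x$. Closed by a chord, each is a Jordan curve. It therefore contributes at most $1$ to $|W|$ in $Z$, and nothing unless it reaches distance $\rho/4$ from $x$. Call such an excursion long.

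Take a long excursion other than the first and the last, and let $[z_i,z_{i+1}]$ be the side on which it starts. There are vertices $z_j$ and $z_k$, $j<i<k$, at distance at least $\rho/4$ from $x$. By \eqref{eq:small}, both $\gamma[x,p_i]$ and $\gamma[p_i,x']$ have diameter at least $c\rho$. Hence $\ell(Q_i)\ge c\rho^s$.

At most $Ct\rho^{-s}$ Whitney cubes of such size have a dilate $Q^*$ meeting the circle of radius $2t$, and each side meets this circle at most twice. Since $\rho^s\le Ct$, this proves \eqref{eq:wind}.

The cubes of the chain near $Z$ also have side at least $c\rho^s$, and they are distinct. So the length of $\pi\cap Z$ is at most $C\rho^{2-s}$.

\emph{Step 3: interpolation.} Let $V=\zeta W$, where $\zeta$ is a standard cut-off supported in $Z$ and equal to $1$ on $\supp\rot b_\rho^\lambda$. By Step 2,
\[
\Lambda:=\|V\|_{\sL^\infty}\,|\na V|(\rz^2)\le Ct\rho^{-s}\rho^{2-s}.
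\]
Bounding $\sL^2$-norms by $\sL^1$- and $\sL^\infty$-norms gives
\[
\|V^\lambda(\cdot+w)-V^\lambda\|_{\sL^2}^2\le C\Lambda\min\{|w|^2/\lambda,\ |w|,\ \rho\}.
\]
Integration against $|w|^{-3}\,dw$ yields $\|V^\lambda\|_{\dot\sH^{1/2}}^2\le C\Lambda|\log t|$. Therefore
\[
\Big|\int W\rot b_\rho^\lambda\Big|=\big|\scp{V^\lambda}{\rot b_\rho}\big|
\le C|\log t|\,t^{1/2}\rho^{1-s}\mu(B(x,4\rho))^{1/2}.
\]
Taking expectations in \eqref{eq:split} completes the proof.
\end{proof}

\subsection{Extension of scalar potentials}

\begin{theo}\label{thm:ext}
Assume one of the following:
\begin{itemize}
\item[\bf(i)] $d=3$ and $3(s-1)<\sigma<1$;
\item[\bf(ii)] $d=2$, $s<2$ and $\sigma=1/2$.
\end{itemize}
Then there are $\kappa>0$ and a compact set $S_0\subset O$ with the following property. If $A\in\sH^\sigma(\rz^d)$ and $\varphi\in\sH^1_{\rm loc}(O)$ satisfy $\na\varphi=A$ in $O$, then there is $\tilde\varphi$, supported in a fixed ball, with $\tilde\varphi=\varphi$ in $O\cap S$ and
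\[
\|\tilde\varphi\|_{\sH^{(d-1)/2+\kappa}(\rz^d)}\le C\big(\|A\|_{\sH^\sigma(\rz^d)}+\|\varphi\|_{\sL^1(S_0)}\big).
\]
\end{theo}

\begin{proof}
Let $t=2^{-l}$ with $l\ge l_0$ large. Take a standard smooth partition of unity $(\chi_Q)$ indexed by the dyadic cubes of side $t$, with $\supp\chi_Q\subset2Q$. Let $\mathcal Q_l$ consist of the cubes for which $2Q$ meets $O\cap S$.

For $Q\in\mathcal Q_l$, let $m_Q$ be normalized Lebesgue measure on $Q$ if $3Q\subset O$. Otherwise let $m_Q$ be the measure of Lemma \ref{lem:measure} at a point of $2Q\cap O\cap S$. In both cases \eqref{eq:frostman} holds. Define the affine function
\[
P_Q(y)=\int\big(\varphi(x)+A_Q\cdot(y-x)\big)\,dm_Q(x).
\]
Call $Q\in\mathcal Q_l$ and $Q'\in\mathcal Q_{l+1}$ neighbours if $2Q$ meets $2Q'$. In this case $|P_Q-P_{Q'}|+t|\na(P_Q-P_{Q'})|\le C\Delta(Q,Q')$ on $2Q$, where
\[
\Delta(Q,Q')=\iint|\varphi(x)-\varphi(x')-A_Q\cdot(x-x')|\,dm_Q(x)\,dm_{Q'}(x')+t|A_Q-A_{Q'}| .
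\]
We claim that, for some $\kappa>0$, the sum over all neighbours satisfies
\begin{equation}\label{eq:defect}
t\sum_{Q,Q'}\Delta(Q,Q')^2\le Ct^{4\kappa}\|A\|_{\sH^\sigma}^2 .
\end{equation}
In case (i) we apply Lemma \ref{lem:chain} to $y\mapsto\varphi(y)-A_Q\cdot y$, and in case (ii) we apply Lemma \ref{lem:plane}, both with $Ct$ in place of $t$. We treat small and large radii separately.

\emph{Radii $\rho\le Ct$.} By \eqref{eq:osc}, for $x\in\supp m_Q$,
\[
|A-A_Q|_{B(x,\rho)}\le C\sum_{\rho\le r\le Ct}r^{\sigma-d/2}\mu(B(x,r))^{1/2}.
\]
By \eqref{eq:frostman} and Fubini's theorem, $\int\mu(B(x,r))\,dm_Q(x)\le C(r/t)\mu(CQ)$. The same holds for $x'$ and $m_{Q'}$. So these radii contribute to $\Delta(Q,Q')$ at most
\[
Ct^{-1/2}\mu(CQ)^{1/2}\sum_{r\le Ct}r^{e},\qquad e=\theta+\sigma-\tfrac{d-1}2 .
\]
Here $e=\sigma-2(s-1)>0$ in case (i), and $e=2-s>0$ in case (ii). The same bound covers $t|A_Q-A_{Q'}|$ and, in case (ii), the change from $a_r$ to $A_Q$. The contribution to \eqref{eq:defect} is at most $Ct^{2e}\|A\|_{\sH^\sigma}^2$.

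\emph{Radii $t\le\rho\le Ct^{1/s}$, case (i).} Let $x_Q$ be the centre of $Q$. By Jensen's inequality,
\[
\sum_Qt^3\big(|A-A_Q|_{B(x_Q,C\rho)}\big)^2\le C\sup_{|w|\le C\rho}\|A(\cdot+w)-A\|_{\sL^2}^2\le C\rho^{2\sigma}\|A\|_{\sH^\sigma}^2 .
\]
Thus the radius $\rho$ contributes the factor
\[
t^{-2}\rho^{2(\theta+\sigma)}\le Ct^{2(\sigma-3(s-1))/s}.
\]

\emph{Radii $t\le\rho\le Ct^{1/s}$, case (ii).} The balls $B(x_Q,C\rho)$ overlap at most $C(\rho/t)^2$ times. Thus the radius $\rho$ contributes the factor
\[
t\cdot|\log t|^2\,t\rho^{2-2s}\cdot(\rho/t)^2=|\log t|^2\rho^{4-2s}\le C|\log t|^2t^{(4-2s)/s}.
\]

There are at most $C|\log t|$ large radii, and all exponents of $t$ are positive. This proves \eqref{eq:defect}, and we may assume $\kappa<1/2$.

Now put
\[
\tilde\varphi=\sum_{Q\in\mathcal Q_{l_0}}\chi_QP_Q+\sum_{l\ge l_0}f_l,\qquad
f_l=\sum_{Q\in\mathcal Q_l,\ Q'\in\mathcal Q_{l+1}}\chi_Q\chi_{Q'}(P_{Q'}-P_Q).
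\]
We have $\|f_l\|_{\sH^\alpha}^2\le Ct^{d-2\alpha}\sum\Delta(Q,Q')^2$ for $\alpha=0$ and $\alpha=2$, hence for all $\alpha$ in between. For $\alpha=(d-1)/2+\kappa$, \eqref{eq:defect} gives $\|f_l\|_{\sH^\alpha}\le C2^{-l\kappa}\|A\|_{\sH^\sigma}$, so the series converges.

The first sum is controlled if $S_0$ is the union of the supports of the $m_Q$, $Q\in\mathcal Q_{l_0}$. In $O\cap S$ the partial sums equal $\sum_{Q\in\mathcal Q_l}\chi_QP_Q$, which tends to $\varphi$ almost everywhere.
\end{proof}

\subsection{Vector potentials}

\begin{theo}\label{thm:vector}
Let $O\subset\rz^3$ be bounded and $s$-uniform, let $K=\overline O$, and let $3(s-1)<\sigma<1$. To every $E\in\sR(\rz^3\setminus K)$ supported in a fixed ball one can assign, linearly in $E$, a field $A$ with
\[
\rot A=\rot E\ \text{ in }\rz^3\setminus K,\qquad
\|A\|_{\sH^{1-\sigma}(\rz^3)}\le C\|\rot E\|_{\sL^2(\rz^3\setminus K)} .
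\]
\end{theo}

\begin{proof}
Let $F$ be $\rot E$ extended by zero to $K$. Let $\sH^\sigma(O)$ be the space of restrictions to $O$, with the quotient norm. We first show that
\begin{equation}\label{eq:dual}
|\scp F{\na\psi}|\le C\|F\|_{\sL^2}\|\na\psi\|_{\sH^\sigma(O)}\qquad(\psi\in\sC^\infty_c(\rz^3)).
\end{equation}
For each component $O_i$ of $O$, choose $\eta_i\in\sC^\infty_c(\rz^3)$ equal to $1$ near $\overline{O_i}$ and to $0$ near the rest of $K$. Since $\na\eta_i$ is an irrotational test field in $\rz^3\setminus K$, we have $\scp F{\na\eta_i}=0$.

Subtracting multiples of the $\eta_i$ from $\psi$, and using Poincar\'e's inequality on smooth subdomains of the $O_i$, we may therefore assume that $\|\psi\|_{\sL^1(S_0)}\le C\|\na\psi\|_{\sL^2(O)}$. Theorem \ref{thm:ext} with $S=K$ gives $\tilde\psi$ with $\tilde\psi=\psi$ in $O$ and $\|\tilde\psi\|_{\sH^1}\le C\|\na\psi\|_{\sH^\sigma(O)}$. By Lemma \ref{lem:stable}, $\psi-\tilde\psi\in\sH^1_0(\rz^3\setminus K)$. Hence $\scp F{\na\psi}=\scp F{\na\tilde\psi}$, which proves \eqref{eq:dual}.

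Extend the functional $\na\psi|_O\mapsto-\scp F{\na\psi}$ to the Hilbert space $\sH^\sigma(O)$ by continuity, and by zero on the orthogonal complement. This defines $j\in\sH^{-\sigma}(\rz^3)$, supported in $K$ and linear in $E$, with $\|j\|_{\sH^{-\sigma}}\le C\|F\|_{\sL^2}$ and $\dv(F+j)=0$ in $\rz^3$. Take $A=\rot(-\Delta)^{-1}(F+j)$. The Fourier transform gives the estimate, the low frequencies being controlled by the fixed support.
\end{proof}

\section{The compact embedding}

\subsection{Rough walls}

Let $O_\tau,O_\nu\subset\rz^3$ be disjoint bounded open sets, possibly empty, with closures $K_\tau,K_\nu$. These closures may touch. Let $\om$ be a union of components of $\rz^3\setminus(K_\tau\cup K_\nu)$, bounded or not, and put
\[
\Gamma_\tau=\Gamma\cap K_\tau,\qquad\Gamma_\nu=\Gamma\cap K_\nu .
\]

\begin{theo}\label{thm:walls}
Let $O_\tau$ be $s_\tau$-uniform and $O_\nu$ be $s_\nu$-uniform, where
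\[
s_\tau+s_\nu<\tfrac73 .
\]
Assume that $\rz^3\setminus K_\nu$ has finite first Betti number, and that $\sH^1(B\setminus K_\nu)\hookrightarrow\sL^2(B\setminus K_\nu)$ is compact for large balls $B$. Then the Maxwell compactness property holds.
\end{theo}

\begin{proof}
Choose $\sigma$ with $3(s_\nu-1)<\sigma<1-3(s_\tau-1)$. Fix a ball $U\supset K_\tau\cup K_\nu$ and a larger concentric ball $B$. Let $E\in\cR_\tau$ be supported in $U$. Extended by zero, it belongs to $\sR(\rz^3\setminus K_\nu)$. Theorem \ref{thm:vector} provides $A\in\sH^{1-\sigma}(\rz^3)$ such that $E-A$ is irrotational in $B\setminus K_\nu$.

The cohomology class of $E-A$ is determined by finitely many periods, which are continuous linear functionals of $E$. Suppose first that they vanish. Then $E-A=\na\varphi$ in $B\setminus K_\nu$. The assumed compact embedding implies Poincar\'e's inequality on each of the finitely many components of this set. Applying it to truncations of $\varphi$, we can normalize $\varphi$ so that
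\[
\|\varphi\|_{\sH^1(B\setminus K_\nu)}\le C\|E\|_{\sR(\om)} .
\]

In $O_\tau$ we have $\na\varphi=-A$, and $1-\sigma>3(s_\tau-1)$. By Theorem \ref{thm:ext}, $\varphi|_{O_\tau}$ has an extension $\tilde\varphi\in\sH^{1+\kappa}(\rz^3)$ with norm at most $C\|E\|_{\sR(\om)}$. With $\eta\in\sC^\infty_c(B)$ equal to $1$ on $U$, we obtain
\[
E=\na u+G,\qquad u=\eta(\varphi-\tilde\varphi),\qquad
G=\eta(A+\na\tilde\varphi)-(\varphi-\tilde\varphi)\na\eta .
\]
When $E$ ranges over a bounded set, $u$ and $G$ range over relatively compact subsets of $\sL^2(\om)$.

It remains to check that $u\in\cH^1_\tau$. Let $\chi\in\sC^\infty_c(\rz^3\setminus K_\nu)$. Then $\chi u\in\sH^1(\rz^3)$ vanishes in $O_\tau$, so Lemma \ref{lem:stable} gives $\chi u|_\om\in\sH^1_0(\om)$. Every field in $\sC^\infty_\nu$ is the restriction of a test field whose support avoids $K_\nu$. Taking $\chi=1$ on this support shows that integration by parts produces no boundary term.

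The fields with vanishing periods form a closed subspace of finite codimension. For a weakly null sequence, the components in a fixed complement tend to zero and can be added to $G$. Now Lemma \ref{lem:reduction} applies.
\end{proof}

\begin{cor}\label{cor:pec}
Let $O\subset\rz^3$ be bounded and $s$-uniform with $s<4/3$, and let $\om$ be a bounded union of components of $\rz^3\setminus\overline O$. Let $\Gamma_\tau=\Gamma$. Then $\cR_\tau\cap\eps^{-1}\sD(\om)\hookrightarrow\sL^2(\om)$ is compact for every admissible $\eps$.
\end{cor}

\begin{proof}
Take $O_\nu=\emptyset$ and $s_\nu=1$. Lemma \ref{lem:stable} gives $\cH^1_\tau=\sH^1_0(\om)$, and passing to adjoints gives $\sD_\nu=\sD(\om)$.
\end{proof}

Recall from \cite[Section 2.1]{BPS} that a weak Lipschitz pair is described near each boundary point by a bi-Lipschitz chart $\phi:U\to(-1,1)^3$. It takes $\om\cap U$ to $\{x_3<0\}$. The face $\{x_3=0\}$ either carries a single boundary condition or is divided by the line $x_1=0$.

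\begin{cor}\label{cor:holder}
Let $\om$ be bounded, with charts as above that are only homeomorphisms satisfying $\phi\in\sC^{0,\alpha}$ and $\phi^{-1}\in\sC^{0,\beta}$. The Maxwell compactness property holds if $\alpha\beta>6/7$. For a single boundary condition, $\alpha\beta>3/4$ suffices.
\end{cor}

\begin{proof}
Multiplying by a partition of unity, we may consider fields supported near one boundary point. Let $O_\tau$ and $O_\nu$ be the preimages of two small adjacent boxes in $\{x_3>0\}$, resting on the respective parts of the face. Away from the interface, one of them is taken empty.

These sets and $B\setminus K_\nu$ are $s$-uniform with $s=1/(\alpha\beta)$. Lemma \ref{lem:rellich} gives the compact embedding for $B\setminus K_\nu$. The first Betti number vanishes by Alexander duality, because $K_\nu$ is empty or a topological cube. Near the point in question, $\om$ and its boundary conditions agree with those of $\rz^3\setminus(K_\tau\cup K_\nu)$. So Theorem \ref{thm:walls} applies.
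\end{proof}

\subsection{Arbitrary partitions of a weak Lipschitz boundary}

Now let $\om$ be a bounded weak Lipschitz domain. Let $\Sigma\subset\Gamma$ be any relatively open set, and put $\Gamma_\tau=\overline\Sigma$ and $\Gamma_\nu=\Gamma\setminus\Sigma$. Fix a finite atlas of bi-Lipschitz boundary charts. In each chart, $\Sigma$ corresponds to an open set $O\subset(-1,1)^2$. As before, $\sH^{1/2}(O)$ is the space of restrictions from $\rz^2$, with the quotient norm.

\begin{theo}\label{thm:criterion}
The Maxwell compactness property holds if and only if the following is true in every chart.

Let $(\varphi_n)$ and $(a_n)$ be bounded sequences of functions and vector fields in $\sH^{1/2}(\rz^2)$, supported in a fixed compact subset of $(-1,1)^2$, with $\na\varphi_n=a_n$ in $O$. Then $(\varphi_n|_O)$ has a convergent subsequence in $\sH^{1/2}(O)$.
\end{theo}

\begin{proof}
We transport functions by composition and fields as $1$-forms. Bi-Lipschitz maps preserve $\sH^1$ and $\sR$ and commute with $\na$ and $\rot$; see \cite{Picard} and \cite[Section 4.2]{BPS}. They therefore preserve the weak boundary conditions, which are statements about extension by zero. In a chart, these conditions say that the trace, respectively the tangential trace, vanishes in $O$.

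\emph{Sufficiency.} Let $(E_n)$ be bounded in $\cR_\tau$ and supported in a compact part of a chart. Reflect across $\{x_3=0\}$, apply the Helmholtz decomposition in $\rz^3$, and cut off. This gives
\[
E_n=\na\Phi_n-A_n,
\]
with $\Phi_n$ and $A_n$ bounded in $\sH^1(\rz^3)$ and supported in a fixed compact subset of the cube. The trace $\varphi_n$ of $\Phi_n$ and the tangential trace $a_n$ of $A_n$ satisfy $\na\varphi_n=a_n$ in $O$.

By assumption, along a subsequence there are $\tilde\Phi_n$, convergent in $\sH^1$ and compactly supported in the cube, whose traces equal $\varphi_n$ in $O$. Put $u_n=\Phi_n-\tilde\Phi_n$ and $G_n=\na\tilde\Phi_n-A_n$. Then $u_n\in\cH^1_\tau$, and a further subsequence meets the requirements of Lemma \ref{lem:reduction}.

\emph{Necessity.} Lift $\varphi_n$ and $a_n$ to bounded sequences $\Phi_n$ and $A_n$ in $\sH^1$ with fixed compact support in the cube, and transport them to $\om$. Then $E_n=\na\Phi_n-A_n$ is bounded in $\cR_\tau$, and $(A_n)$ is relatively compact in $\sL^2(\om)$.

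By Rellich's theorem, $\na\cH^1_\tau$ is closed. Choose $u_n$, bounded in $\cH^1_\tau$, with $E_n-\na u_n\perp\na\cH^1_\tau$. These differences are solenoidal and bounded in $\cR_\tau\cap\sD_\nu$, so a subsequence converges in $\sL^2(\om)$. Hence a subsequence of $\Phi_n-u_n$ converges in $\sH^1(\om)$. Its traces equal $\varphi_n$ in $O$, which proves the claim.
\end{proof}

\begin{theo}\label{thm:interface}
If $\Sigma$ is $s$-uniform with $s<2$, then the Maxwell compactness property holds.
\end{theo}

\begin{proof}
In each chart, $O$ is $s$-uniform near every compact set $S\subset(-1,1)^2$. Take $S$ to contain a neighbourhood of the supports in Theorem \ref{thm:criterion}. By Theorem \ref{thm:ext}(ii) and a cut-off, the functions $\varphi_n|_O$ have extensions that are bounded in $\sH^{1/2+\kappa}(\rz^2)$ and have a fixed compact support. These are relatively compact in $\sH^{1/2}(\rz^2)$.
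\end{proof}

\section{Optimality of the exponents}

\begin{theo}\label{thm:sharp}
In each of the following situations there is an example with bounded $\om$ for which $\sR_\tau\cap\sD_\nu\hookrightarrow\sL^2(\om)$ is not compact.
\begin{itemize}
\item[\bf(i)] The exponents $s_\tau,s_\nu\ge1$ are prescribed with $s_\tau+s_\nu\ge7/3$, and all other hypotheses of Theorem \ref{thm:walls} hold.
\item[\bf(ii)] One body is empty, the other is $4/3$-uniform, and all other hypotheses of Theorem \ref{thm:walls} hold.
\item[\bf(iii)] $\om$ is a cube and $\Sigma$ is a $2$-uniform Jordan domain in one of its faces.
\end{itemize}
\end{theo}

\subsection{A necessary condition}

Let $\mathsf N=\{F\in\sR_\tau:\rot F=0\}$.

\begin{lem}\label{lem:necessary}
Let $\om$ be bounded, let $\sH^1_\tau=\cH^1_\tau$, and let $\sR_\tau\cap\sD_\nu\hookrightarrow\sL^2(\om)$ be compact. If the fields $E_j\in\sC^\infty_\tau$ have disjoint supports and nonzero rotations, then
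\[
\dist_{\sL^2(\om)}(E_j,\mathsf N)\big/\|\rot E_j\|_{\sL^2(\om)}\to0 .
\]
\end{lem}

\begin{proof}
Passing to adjoints gives $\sD_\nu=\cD_\nu$. Since $\na\sH^1_\tau\subset\mathsf N$, the fields in $\sR_\tau\cap\mathsf N^\perp$ are solenoidal and lie in $\sD_\nu$. By compactness, $\rot$ has a compact inverse on this space. The normalized fields $\rot E_j$ are orthonormal, so their preimages tend to zero.
\end{proof}

Our examples will be weak Lipschitz pairs except at one point, and for them $\sH^1_\tau=\cH^1_\tau$. Indeed, an element of $\cH^1_\tau$ can be truncated and then cut off near that point, which has zero capacity. What remains lives on a weak Lipschitz pair, for which the two spaces agree by \cite[Lemma 3.1]{BPS}.

\subsection{Wires}

A \emph{wire of mesh $t$} is the open $t/8$-neighbourhood, in the maximum norm, of a finite tree in the lattice $t\mathbb Z^d$ or in a translate of it.

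Put $h_j=4^{-j}$ for large $j$. We attach wires to one face of a box. The $j$-th wire has diameter at most $Ch_j$ and mesh $t_j$ comparable to $h_j^s$. It lies within $Ch_j$ of a point at distance $2^{-j}$ from the origin. It meets the box only at one foot, which is at distance at least $ch_j$ from the rim of the face.

The union of the box and the wires is $s$-uniform. To see this, let $x$ lie in the $j$-th wire. If $|x-x'|<ct_j$, both points lie in one of finitely many Lipschitz polyhedra at scale $t_j$. Otherwise go from $x$ to the tree, along the tree to the foot, and then straight into the box to depth $ch_j$. This route has diameter at most $Ch_j\le C|x-x'|^{1/s}$. From the tree onwards it stays at distance at least $ct_j\ge ch_j^s$ from the boundary. Do the same for $x'$ if it lies in a wire, and join the resulting points inside the $1$-uniform box.

The complement of the closure, taken in a large ball, is $s$-uniform as well. In this case one leaves the neighbourhood of a wire along a line of the dual lattice perpendicular to the face.

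\subsection{Proof of Theorem \ref{thm:sharp}(i) and (ii)}

We may assume that $s_\tau+s_\nu=7/3$. Start with the boxes
\[
(-1,0)\times(-1,1)\times(-1,0)\subset O_\tau,\qquad(0,1)\times(-1,1)\times(-1,0)\subset O_\nu .
\]
Add a large hollow cube around them to $O_\tau$, and let $\om$ be the free region inside it.

Fix two disjoint polyhedral solid tori $Y_\tau,Y_\nu$ with linking number one, contained in a ball in $\{x_3>0\}$. Join $Y_\tau$ to $\{x_1<0,\ x_3=0\}$ and $Y_\nu$ to $\{x_1>0,\ x_3=0\}$ by columns. The two tori with their columns are to be disjoint. For every $n\ge1$, the lattice of mesh $1/(Cn)$ contains a tree consisting of:
\begin{itemize}
\item two interlocking combs in a cube inside $Y_\tau$, which face each other across at least $cn^3$ disjoint lattice edges, called gaps;
\item a path from one comb to the other that runs $n^2$ times around $Y_\tau$ in the same sense, in $n$ layers of $n$ turns;
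\item a path from one comb down the column.
\end{itemize}
The same is true for $Y_\nu$.

For $h=h_j$, choose these trees with $n_\tau=\lceil h^{1-s_\tau}\rceil$ and $n_\nu=\lceil h^{1-s_\nu}\rceil$. Scale the configuration by $h$, translate it by $(0,2^{-j},0)$, and add the two wires to $O_\tau$ and $O_\nu$. These sets are then $s_\tau$- and $s_\nu$-uniform. The set $K_\nu$ is a box with shrinking trees attached, so its complement has first Betti number zero. Lemma \ref{lem:rellich} applies to $B\setminus K_\nu$ because $s_\nu\le4/3$.

Fix $j$, and let $t$ be the mesh of the $\tau$-wire. Each gap closes a loop in its tree, and this loop runs $n_\tau^2$ times around $Y_\tau$. Let $J_\tau$ be the average of the unit currents in these loops, mollified at radius $t/16$. It is smooth and solenoidal. In $\om$ it is supported near the gaps, where its size is at most $Cn_\tau^{-3}t^{-2}$. Define $J_\nu$ in the same way. Then
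\begin{equation}\label{eq:current}
\|J_\tau\|_{\sL^2(\om)}^2\le\frac C{n_\tau^2h},\qquad\|J_\nu\|_{\sL^2(\om)}^2\le\frac C{n_\nu^2h}.
\end{equation}

Write $J_\nu=\rot A$, with $A$ smooth and compactly supported in the ball containing the tori. Near the closed $\tau$-wire, $A$ is irrotational. Hence it equals $\na\varphi$ there, with $\varphi=0$ near the foot. Extend $\varphi$ with support close to the wire, and put $E_j=A-\na\varphi$. This field vanishes near $K_\tau$, and $\rot E_j=J_\nu$. In the same way we find $H_j\in\sC^\infty_\nu$ with $\rot H_j=J_\tau$. In particular, $J_\tau$ is orthogonal to $\mathsf N$ in $\sL^2(\om)$.

Since $E_j$ vanishes on $K_\tau$ and $J_\tau$ vanishes on $K_\nu$,
\[
\int_\om E_j\cdot J_\tau=\int_{\rz^3}A\cdot J_\tau=\pm n_\tau^2n_\nu^2 ,
\]
the last integral being the linking number of the loops. Together with \eqref{eq:current}, this gives
\[
\frac{\dist(E_j,\mathsf N)}{\|\rot E_j\|_{\sL^2(\om)}}\ge c\,h\,n_\tau^3n_\nu^3\ge c\,h^{7-3(s_\tau+s_\nu)}=c .
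\]
By Lemma \ref{lem:necessary}, the embedding is not compact. This proves (i).

If $s_\nu=1$, then $n_\nu=1$, and the bound \eqref{eq:current} for $J_\nu$ holds on all of $\rz^3$. We may then keep $J_\nu$ and omit $O_\nu$ altogether. Likewise, if $s_\tau=1$ we may omit $O_\tau$ and assign the hollow cube to $O_\nu$. This proves (ii).\qed

\subsection{Proof of Theorem \ref{thm:sharp}(iii)}

Let $\om=(-2,2)^2\times(0,4)$. In its bottom face, let $\Sigma$ be the rectangle $(-1,1)\times(-1,0)$ with planar wires attached near the points $(2^{-j},0)$.

For $h=h_j$, put $n=1/h$ and use the mesh $t=h/(Cn)$. The tree consists of two interlocking combs with at least $cn^2$ disjoint gaps, a meandering path from one comb to the other, and a path from one comb to the rectangle. The meander contains $N\ge cn^2$ disjoint edges away from the combs. Since $t$ is comparable to $h^2$, the set $\Sigma$ is a $2$-uniform Jordan domain.

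At the midpoint of each of these $N$ edges, place a disc of radius $t/3$ in $\rz^3$, perpendicular to the edge. Orient its normal along the meander. Let $A$ be the average of the $N$ vector-valued surface measures, mollified at radius $t/16$. Then $\rot A$ is supported near the rims of the discs, away from $\overline\Sigma$, and
\[
\|\rot A\|_{\sL^2}^2\le CNt^3(Nt^2)^{-2}\le C/(n^2t).
\]
Near $\overline\Sigma$ we have $A=\na\varphi$, where $\varphi=0$ near the rectangle and one comb, and $\varphi=\pm1$ near the other comb. Extend $\varphi$ with support close to the wire, and put $E_j=A-\na\varphi\in\sC^\infty_\tau$.

Every $F\in\mathsf N$ is a gradient $\na\psi$, with $\psi$ constant on $\Sigma$. Near the gaps we have $E_j-F=-\na(\varphi+\psi)$, and the traces of $\varphi+\psi$ on the two combs differ by one. By the trace and Poincar\'e inequalities at scale $t$, each gap contributes at least $ct$ to $\|E_j-F\|_{\sL^2(\om)}^2$. Hence
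\[
\frac{\dist(E_j,\mathsf N)}{\|\rot E_j\|_{\sL^2(\om)}}\ge c\,n^2t\ge c,
\]
and Lemma \ref{lem:necessary} applies again.\qed

\section{Applications}

Let $\om$ be bounded and satisfy the hypotheses of Theorem \ref{thm:walls}, Corollary \ref{cor:holder} or Theorem \ref{thm:interface}. For admissible $\eps$, define the Dirichlet--Neumann fields
\[
\mathsf K_\eps=\{E\in\cR_\tau\cap\eps^{-1}\sD_\nu:\ \rot E=0,\ \dv\eps E=0\}.
\]
Orthogonality below refers to the inner product $\scp{\eps\,\cdot\,}{\cdot\,}$.

\begin{theo}\label{thm:appl}
The space $\mathsf K_\eps$ is finite dimensional, and the following hold.
\begin{itemize}
\item[\bf(i)] For all $E\in\cR_\tau\cap\eps^{-1}\sD_\nu$ orthogonal to $\mathsf K_\eps$,
\[
\|E\|_{\sL^2(\om)}\le C\big(\|\rot E\|_{\sL^2(\om)}+\|\dv\eps E\|_{\sL^2(\om)}\big).
\]
\item[\bf(ii)] There is an orthogonal decomposition into closed subspaces
\[
\sL^2(\om)=\na\cH^1_\tau\oplus\mathsf K_\eps\oplus\eps^{-1}\rot\sR_\nu .
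\]
\item[\bf(iii)] For admissible $\mu$, the operator $(E,H)\mapsto(i\eps^{-1}\rot H,-i\mu^{-1}\rot E)$ with domain $\cR_\tau\times\sR_\nu$ is self-adjoint in the weighted $\sL^2$-space. It has compact resolvent on the orthogonal complement of its kernel.
\end{itemize}
\end{theo}

\begin{proof}
We argue as in \cite[Section 5]{BPS}. The unit ball of $\mathsf K_\eps$ is compact, and (i) follows from compactness by contradiction.

The operators $\na$ on $\cH^1_\tau$ and $\rot$ on $\cR_\tau$ form a complex. Their adjoints are $-\dv$ on $\sD_\nu$ and $\rot$ on $\sR_\nu$. The projection theorem therefore gives (ii) with closures. By (i), the ranges of $\rot$ on $\cR_\tau$ and of $\dv$ on $\sD_\nu$ are closed, and hence so are the ranges of their adjoints.

Finally, fields in $\cR_\tau$ orthogonal to the kernel of $\rot$ lie in $\eps^{-1}\sD_\nu$ and satisfy $\dv\eps E=0$. So $\rot$ has a compact inverse on them. The same then holds for its adjoint, which gives (iii).
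\end{proof}

\end{document}
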